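# The Price of Private Information in Crowdsearch

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal with a fixed prize wants a crowd to find an object. She sees neither the agents' costs nor their efforts. We determine how much her ignorance of the costs can hurt her. For every number of agents, every correlation among their discoveries, and all independent distributions of private cost functions, a contest that asks no questions attains a fraction $1-1/e$ of the probability of success attainable with verifiable costs. No mechanism guarantees more, even for identical agents. When each agent's chance of discovery is small, essentially the same guarantee holds against a principal who knows all costs in advance and coordinates the search. With identical agents and regular costs, equal splitting is then asymptotically optimal among all mechanisms. If agents also privately know which objects they can find, no positive guarantee survives. With a $K$ times larger prize, the best guarantee is then exactly $1-1/K$, and equal splitting attains it.

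## 1 Introduction

Many discoveries are procured by promising a prize to a crowd. Software vendors offer bounties for vulnerabilities, and innovation platforms offer awards for solutions. The sponsor sees who comes back with the object. She does not see who tried, how hard, or at what cost.

Gersbach, Mamageishvili and Pitsuwan (2023), henceforth GMP, call this process *crowdsearch*. They analyze a contest in which identically distributed agents with private costs decide whether to search, and each finder is equally likely to get the prize. They show that agents crowd each other out, so that a larger crowd can be less successful. Behind their analysis lies a design problem. Given the prize, how likely can the principal make success, and how far must she fall short of a principal who knows the costs?

This paper determines the worst-case shortfall, allowing arbitrary prize rules and mechanisms. Agents may differ from each other, effort may be continuous, private information may have any dimension, and discoveries may be arbitrarily correlated.

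There are three main findings. First, private information costs at most a fraction $1/e$ of the probability of success (Theorem 1). The benchmark is the best contest in which types are verifiable and rewards can be tailored to them. The guarantee needs no screening: the principal privately tells each agent a random price. The constant cannot be improved by any mechanism, already in the setting of GMP.

Second, we compare contests with an omniscient principal, who learns all types in advance and can also coordinate who searches (Theorem 2). If each agent's chance of discovery is small, a marginally larger prize secures almost the same fraction $1-1/e$. For arbitrary discovery technologies we give a nearly tight trade-off between the prize and the guarantee. We also show that, with regular costs and small individual chances, no mechanism noticeably improves on the contest of GMP (Proposition 2).

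Third, we locate the limit of these results. If agents privately know *which* objects they can find, no mechanism guarantees any positive fraction. With a prize $K$ times as large, equal splitting guarantees $1-1/K$ in every equilibrium, and no mechanism guarantees more (Theorem 3).

The idea behind the first two findings is to randomize offers so that the prices agents *respond to* are distributed like a part of the prices an informed principal would have paid. Whatever she could finance can then be financed without her information.

Section 2 discusses earlier work and Section 3 sets up the model. Section 4 contains the main theorem, Section 5 treats large contests, and Section 6 gives two extensions. Section 7 concludes. Proofs are collected in the appendix.

## 2 Literature

Contests in which agents only decide whether to enter were studied by Ghosh and Kleinberg (2016) and Sarne and Lepioshkin (2017). For crowdsearch, the extended version of GMP optimizes the size and number of prizes, and Gersbach, Pitsuwan and Blieske (2024) add artificial bugs. These papers optimize within a given family of rules. We compare with all mechanisms and with informed principals.

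The closest model in contract theory is that of Goel and Hann-Caruthers (2024). Agents with commonly known costs choose independent success probabilities, and the principal divides a fixed budget. The authors characterize the implementable efforts and show that weighted sharing rules are optimal. Our model contains theirs and adds private types and correlated discovery. Proposition 1 is the corresponding implementability condition. It is a theorem of the kind proved by Border (1991), and we use his separation argument.

Private costs are central to budget-feasible procurement (Singer, 2010). Anari, Goel and Nikzad (2014) obtain the tight factor $1-1/e$ for additive values in large markets. Balkanski and Hartline (2016) approximate the optimal Bayesian mechanism by posted prices. Anagnostides et al. (2026) let agents opt into a fixed payment rule and prove a price of anarchy of $2+o(1)$ in large markets. In this literature participation is observed, so the budget is a single constraint. With hidden search, a prize motivates a group only to the extent that the group finds the object. There is thus one constraint for every group, and the available money shrinks with participation. Theorem 1 handles all these constraints and needs no large-market assumption.

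Several of our tools have precedents. The density $1/u$ on the quantiles $[1/e,1]$ is that of the random-quantile mechanism of Blumrosen and Dobzinski (2021) for bilateral trade. We use it for a different purpose, namely to reproduce a given distribution of prices. Distribution-preserving resampling is the basis of the reduction of Hartline and Lucier (2010). Fact 1(ii) is the correlation gap for coverage functions (see Calinescu et al., 2011). Our hard instance is a shifted version of the equal-revenue distributions of Roesler and Szentes (2017), analyzed with the envelope argument of Myerson (1981). The positive half of Theorem 3 follows the marginal-contribution argument of Vetta (2002).

## 3 Model

There is a set $N=\{1,\dots,n\}$ of risk-neutral agents. Agent $i$ has a private type $\theta_i$, and types are independent. He chooses a hidden effort $a_i\in[0,1]$ at cost $C_i(a_i,\theta_i)\in[0,\infty]$. The cost is lower semicontinuous in effort, and $C_i(0,\theta_i)=0$. All functions are taken to be measurable.

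With probability $a_i$, independently of everything else, agent $i$ completes his search. We then call him *active* and write $A_i=1$. A random set $D\subseteq N$ consists of the agents whose approach would lead to the object. Its distribution is arbitrary, and it is independent of types, messages and activity. The set of *finders* is $R=\{i\in D:A_i=1\}$. The principal observes $R$ and makes payments $w_i\ge0$ with $\sum_iw_i\le V$ in every realization. She maximizes the *probability of success*, $\Pr(R\neq\emptyset)$.

In the *basic model*, $C_i(a,\theta_i)=\theta_ia$, the costs $\theta_i$ have a common distribution $F$, and $D$ contains each agent independently with probability $q$. This is the model of GMP without their interiority assumptions. Effort is then the probability of searching.

We distinguish four kinds of schemes. In each, the principal commits to the scheme and efforts are chosen simultaneously.

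- In a **contest**, the principal sends the agents independent private signals. Payments depend on the signals and on $R$.
- In a **mechanism**, agents first send messages. Signals may be correlated, and both signals and payments may depend on the messages.
- In an **audited contest**, types are verifiable. Agent $i$'s signal may depend on $\theta_i$, and payments may depend on all types. The pairs of type and signal remain independent across agents.
- In an **omniscient scheme**, the principal sees all types at the outset and sends arbitrary correlated signals. Payments may depend on types, signals and $R$.

Let $P^{\rm con}(V)$, $P^{\rm mech}(V)$, $P^{\rm aud}(V)$ and $P^{\rm omn}(V)$ be the suprema of the probability of success over schemes of each kind and their Bayesian Nash equilibria. The first is the smallest of the four and the last is the largest.

If agents are active independently with probabilities $x=(x_1,\dots,x_n)$, the probability of success is
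$$G(x)\equiv\mathbb E\Big[1-\prod_{i\in D}(1-x_i)\Big].$$
Let $G^+(x)$ be the maximum of $\Pr(S\cap D\ne\emptyset)$ over random sets $S$ that are independent of $D$ and satisfy $\Pr(i\in S)=x_i$ for all $i$. Finally, for $q\in(0,1)$ put
$$\gamma(q)\equiv\frac{-\ln(1-q)}{q}=1+\frac q2+O(q^2).$$

## 4 Equilibrium Prices and Probability of Success

Given what he knows, an agent cares about one number: the increase in his expected payment from being active. We call it his *price* and denote it by $\pi_i$. At price $p$ he maximizes $pa-C_i(a,\theta_i)$. Let $\bar a_i(p,\theta_i)$ be the largest maximizer, and define his *supply* by
$$X_i(p)\equiv\mathbb E[\bar a_i(p,\theta_i)].$$
We summarize an equilibrium by the measures $\nu_i(B)\equiv\Pr(A_i=1,\ \pi_i\in B)$ and their total masses $x_i\equiv\Pr(A_i=1)$. Nobody exerts effort at a negative price, so $\nu_i$ lives on $[0,V]$. Even an informed principal faces two restrictions.

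**Lemma 1.** *In every equilibrium of every scheme, the following holds:*

*(i) $\nu_i([0,p])\le X_i(p)$ for all $i$ and $p\geq 0$.*

*(ii) For all functions $h_i:[0,V]\to[0,1]$,*
$$\sum_i\int p\,h_i(p)\,d\nu_i(p)\le V\,G^+\Big(\int h_1\,d\nu_1,\dots,\int h_n\,d\nu_n\Big).$$
*Moreover, the probability of success is at most $G^+(x)$. In an audited contest, both bounds hold with $G$ in place of $G^+$.*

Part (i) says that effort bought at low prices cannot exceed the supply at those prices. Part (ii) says that the incentives of any group are paid out of that group's own discoveries.

For independent agents, the second restriction is also sufficient. A *plan* is a family of independent pairs $(\pi_i,A_i)$ with bounded nonnegative prices. Write $m_i(B)\equiv\Pr(A_i=1,\pi_i\in B)$. The prize $V$ *finances* the plan if some payment rule $w(\pi,R)$, which pays only finders and at most $V$ in total, has the following property. For $m_i$-almost every $p$, agent $i$ expects exactly $p$ if $\pi_i=p$, he is active, and the others follow the plan.

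**Proposition 1.** *The prize $V$ finances a plan if and only if, for all Borel sets $B_1,\dots,B_n$,*
$$\sum_i\int_{B_i}p\,dm_i(p)\le V\,G\big(m_1(B_1),\dots,m_n(B_n)\big).\tag{1}$$

Condition (1) involves only how often an agent is active at each price. It is silent on which types are active there. An uninformed principal who draws $i$'s price from a measure $\mu_i$ generates $dm_i=X_i\,d\mu_i$. The next lemma shows that she can reproduce a large part of $\nu_i$ in this way. For now, only the case $t=1$ matters.

**Lemma 2.** *Let $X:[0,\infty)\to[0,1]$ be nondecreasing, and let $\nu$ be a measure on $[0,\infty)$ of mass $x$ with $\nu([0,p])\le X(p)$ for all $p$. For each $t\in(0,1]$, there are a measure $\mu$ of mass at most one and a function $h$ with values in $[0,1]$ such that*
$$X\,d\mu=t\,h\,d\nu\qquad\text{and}\qquad\int h\,d\nu=(1-e^{-1/t})\,x.$$

To see the idea, suppose that costs are uniform on $[0,1]$ and that the informed principal pays every type below $x$ exactly his cost. The uninformed principal draws a price with density $1/p$ on $[x/e,x]$. The agent responds to $p$ with probability $p$. So the prices at which he searches have density one on $[x/e,x]$, just as under full information. To everybody else, it looks as if costs were verifiable and the types below $x/e$ had stayed at home.

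**Theorem 1.** *The following holds:*

*(i) If an equilibrium of an audited contest makes the agents active with probabilities $x_i$, then a contest with the same prize has an equilibrium that makes every agent $i$ active with probability at least $(1-1/e)x_i$. Consequently,*
$$P^{\rm con}(V)\ge\Big(1-\frac1e\Big)P^{\rm aud}(V).$$

*(ii) For every $\varepsilon>0$, there is an instance of the basic model, with $q<\varepsilon$ and a continuous positive cost density on an interval, in which $P^{\rm aud}(V)>0$ and*
$$P^{\rm mech}\big(\gamma(q)V\big)\le\Big(1-\frac1e+\varepsilon\Big)P^{\rm aud}(V).$$

Part (i) places no restriction on the size of the crowd, the cost functions, or the correlation of discoveries. As it holds agent by agent, it also covers a principal who maximizes a weighted number of successes. By part (ii), auctions for entry, menus of contracts and secret coordination cannot improve the guarantee, even with a slightly larger prize.

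## 5 Large Contests

An omniscient principal has a second advantage besides information: she can keep agents from duplicating each other's work. This advantage vanishes when success must come from many agents with small individual chances.

Say that discovery is *$q$-small* if, conditional on some state $\omega$, the events $\{i\in D\}$ are independent with probabilities $q_i(\omega)\le q<1$. The state may describe whether the object exists, how well it is hidden, and which skills it calls for.

**Theorem 2.** *The following holds:*

*(i) If discovery is $q$-small and $\gamma=\gamma(q)$, then*
$$P^{\rm con}(\gamma V)\ge\frac{1-1/e}{\gamma}\,P^{\rm omn}(V).$$

*(ii) For arbitrary discovery, $t\in(0,1]$ and $K_t\equiv t/(1-e^{-t})$,*
$$P^{\rm con}(K_tV)\ge\Big(1-e^{-t(1-e^{-1/t})}\Big)P^{\rm omn}(V).$$

By Theorem 1(ii), the constant in part (i) is tight as $q\to0$. The next example shows that in general the larger prize is needed, and that the factor in part (ii) cannot exceed $1-e^{-t}$.

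**Example 1.** Let $D=N$. With probability $\delta$ an agent has cost $Va$, and otherwise he cannot search. An omniscient principal offers the whole prize to one able agent, so $P^{\rm omn}(V)\to1$ as $n\to\infty$.

Consider a contest with prize $KV$ and probability of success $P$. Active agents have prices of at least $V$, so Lemma 1 gives $\sum_ix_i\le KP$. Since $x_i\le\delta$, we get $P\le1-e^{-\gamma(\delta)KP}$. As $\delta\to0$, this bounds $P$ by the largest root of $P=1-e^{-KP}$. That root is $0$ for $K=1$ and $1-e^{-t}$ for $K=K_t$. ∎

For instance, with $t=1/4$ the prize is about 13 percent larger, and the best guarantee of a contest lies between $0.217$ and $0.222$.

We now return to the basic model and to the contest of GMP, which is equivalent to splitting the prize equally among the finders. Let $F$ have a positive density on an interval. In the symmetric equilibrium, each agent searches with probability $x^*$, the largest $x\in[0,1]$ satisfying
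$$nxF^{-1}(x)\le V\big(1-(1-qx)^n\big).\tag{2}$$
Write $P_n(V)\equiv1-(1-qx^*)^n$. Call $F$ *regular* if $xF^{-1}(x)$ is convex, that is, if the virtual cost $c+F(c)/F'(c)$ is nondecreasing.

**Proposition 2.** *In the basic model with regular $F$ and $q<1$, we have $P_n(\gamma V)\ge P^{\rm mech}(V)/\gamma$, where $\gamma=\gamma(q)$.*

Inviting only $k$ agents is a mechanism. Hence $P_n(\gamma V)\ge P_k(V)/\gamma$ for all $k\le n$, which bounds the harm from crowding out. Combined with Theorem 2, the proposition also gives
$$P_n(\gamma^2V)\ge\frac{1-1/e}{\gamma^2}\,P^{\rm omn}(V).$$
Without regularity, random prices can do twice as well as equal splitting.

**Example 2.** Let $V=1$ and $q=1/n$, with $n\to\infty$ and $\lambda$ small. The cost is $0$ with probability $\lambda/2$ and $q(1-\lambda/4)$ otherwise.

Consider a symmetric equilibrium of equal splitting among any number of invited agents, and let $Z$ be the limiting expected number of finders. If costly types do not search, then $Z\le\lambda/2$. If they do, then $1-e^{-Z}\ge Z(1-\lambda/4)$. Either way, the probability of success is at most $\lambda/2+O(\lambda^2)$.

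Now offer each agent the price $q(1-\lambda/4)$ with probability $\lambda/2$, and the price $0$ otherwise. Condition (1) holds because $z(1-\lambda/4)\le1-e^{-z}$ for $0\le z\le\lambda/2$. Each agent searches with probability $\lambda-\lambda^2/4$, so the probability of success is $\lambda-O(\lambda^2)$. ∎

## 6 Registration and Private Specialties

A principal can coordinate without a larger prize by letting agents register one after another. Our argument extends to this case, under any constraint on payments.

Let $C_i(a,\theta_i)=\theta_ia$. Let $\mathcal F$ be a family of lists $(S,(p_i)_{i\in S})$ that is closed under deleting agents. An *informed admission policy* sees $\theta_1,\dots,\theta_n$ in turn, admits or rejects each agent irrevocably, and always ends with a list $(S,(\theta_i)_{i\in S})\in\mathcal F$.

**Proposition 3.** *Let $v$ be monotone and submodular with $v(\emptyset)=0$. For every informed admission policy, there is a sequence of random take-it-or-leave-it offers, at most one per agent, with the following properties when agents accept exactly the offers that cover their costs. The list of accepted offers always lies in $\mathcal F$, and $\mathbb E[v(S)]$ is at least $1-1/e$ times that of the policy.*

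For crowdsearch, take $v(T)=\Pr(T\cap D\neq\emptyset)$, and let $\mathcal F$ consist of the lists with $\sum_{i\in T}p_i\le Vv(T)$ for all $T\subseteq S$. By Proposition 1, these are exactly the lists that the prize can finance once registration closes.

So far, private information has affected how much an agent searches, but not what he can find. In the model with *private specialties*, search is binary and the type determines both a cost $c_i(\theta_i)$ and discovery probabilities $q_i(\theta_i,\omega)$. The state $\omega$ is independent of the types and unknown when agents act. Discoveries are independent given the state and the types.

**Theorem 3.** *With private specialties, the following holds for every $K\ge1$:*

*(i) In every equilibrium of equal splitting with prize $KV$, the probability of success is at least $(1-1/K)P^{\rm aud}(V)$.*

*(ii) For every $\varepsilon>0$, there is an instance with $P^{\rm aud}(V)>0$ and $P^{\rm mech}(KV)\le(1-1/K+\varepsilon)P^{\rm aud}(V)$.*

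The obstacle in part (ii) is a cross-subsidy. An informed principal reserves the reward for easy objects for the experts, who then also find hard ones. When expertise is private, amateurs claim that reward.

## 7 Conclusion

When private information concerns costs, it lowers the attainable probability of success by at most a fraction $1/e$, and this bound is exact. When it also concerns specialties, it can destroy almost all of it, and the best worst-case response is equal splitting with a larger prize.

Theorems 1 and 2 assume that the principal knows the distribution of types and can select the equilibrium. It would be useful to remove either assumption. We also leave open whether a mechanism with the *same* prize always attains a constant fraction of $P^{\rm omn}(V)$. Example 1 shows that a contest does not.

## Appendix A. Mathematical Preliminaries

**Fact 1.** *For $x\in[0,1]^n$ and $t\in[0,1]$:*

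*(i) $G(tx)\ge tG(x)$.*

*(ii) $G(tx)\ge(1-e^{-t})G^+(x)$.*

*(iii) If discovery is $q$-small, then $G^+(x)\le\gamma(q)G(x)$.*

**Proof.** (i) For each $D$, the function $t\mapsto1-\prod_{i\in D}(1-tx_i)$ is concave on $[0,1]$ and vanishes at $0$.

(ii) Put $z=\sum_{i\in D}x_i$. The union bound gives $G^+(x)\le\mathbb E\min\{1,z\}$. On the other hand, $G(tx)\ge\mathbb E[1-e^{-tz}]\ge(1-e^{-t})\,\mathbb E\min\{1,z\}$.

(iii) Fix $\omega$, and put $z=\sum_iq_i(\omega)x_i$ and $\gamma=\gamma(q)\geq1$. Since $1-q_i\ge e^{-\gamma q_i}$, Jensen's inequality gives, for any $S$ with marginals $x$,
$$\mathbb E\Big[1-\prod_{i\in S}(1-q_i)\Big]\le1-e^{-\gamma z}\le\gamma(1-e^{-z})\le\gamma\Big(1-\prod_i(1-q_ix_i)\Big).\tag{3}$$
Now average over $\omega$. ∎

**Fact 2.** *Consider the basic model with $q<1$ and a positive cost density on an interval. Let $r$ be convex with $r(\tau)\le\tau F^{-1}(\tau)$ on $[0,1]$. If an equilibrium of a mechanism with prize $V$ has probability of success $P$ and average search probability $\bar x=\frac1n\sum_ix_i$, then*
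$$n\,r(\bar x)\le VP\qquad\text{and}\qquad P\le1-e^{-\gamma(q)nq\bar x}.$$

**Proof.** The second bound is the first inequality of (3).

For the first bound, fix $i$. For type $c$, let $y(c)$ be the probability of searching, let $b(c)=\mathbb E[\pi_ia_i\mid c]$, and let $z(c)$ be the expected payment from sending $c$'s messages and not searching. His utility is $U(c)=z(c)+b(c)-cy(c)$.

Every type can copy every other. Hence $y$ is nonincreasing and $U(c)=U(c')+\int_c^{c'}y$ for $c'>c$. Type $c'$ can also send $c$'s messages and not search, so $U(c')\ge z(c)$. Letting $c'$ tend to the top $\bar c$ of the support yields
$$b(c)\ge cy(c)+\int_c^{\bar c}y.$$
The right-hand side is linear in $y$. If $y$ is the indicator of the lowest $\tau$ quantiles, its expectation is $\tau F^{-1}(\tau)$. A nonincreasing $y$ is a mixture of such indicators in which $\tau$ has mean $x_i$. Thus $\mathbb E[b(c)]\ge r(x_i)$ by Jensen's inequality.

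Finally, inequality (4) below with $h_i\equiv1$ gives $\sum_i\mathbb E[\pi_ia_i]\le VP$. Hence $n\,r(\bar x)\le\sum_ir(x_i)\le VP$. ∎

## Appendix B. Proofs

**Proof of Lemma 1.** (i) If $a$ is optimal at price $\pi$ and $a'$ is optimal at $p>\pi$, then adding the two optimality conditions gives $(p-\pi)(a'-a)\ge0$. So $X_i$ is nondecreasing, and $a_i\le\bar a_i(p,\theta_i)$ whenever $\pi_i\le p$. Therefore $\nu_i([0,p])=\mathbb E[a_i\mathbf 1\{\pi_i\le p\}]\le X_i(p)$.

(ii) Extend $h_i$ by zero to negative prices. Let $W_i^1$ and $W_i^0$ be $i$'s payments if he is active and inactive, with everything else held fixed. Then $\pi_i$ is the conditional expectation of $W_i^1-W_i^0$ given $i$'s information. If $i\notin D$, his activity does not affect $R$. So $W_i^1-W_i^0\le W_i^1\mathbf 1\{i\in D\}$.

Draw independent uniform variables $Z_i$ on $[0,1]$, and put $S=\{i:A_i=1,\ Z_i<h_i(\pi_i)\}$. Then
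$$\sum_i\int p\,h_i\,d\nu_i=\sum_i\mathbb E[a_ih_i(\pi_i)\pi_i]\le\sum_i\mathbb E\big[w_i\mathbf 1\{i\in S\cap D\}\big]\le V\Pr(S\cap D\ne\emptyset).\tag{4}$$
The set $S$ is independent of $D$ and has marginals $\int h_i\,d\nu_i$. In an audited contest, the events $\{i\in S\}$ are also mutually independent. This proves the inequality in both versions. For $h_i\equiv1$, the event $S\cap D\neq\emptyset$ is success, which gives the remaining claim. ∎

**Proof of Proposition 1.** If the plan is financed, the left-hand side of (1) is the expected total payment to finders with $\pi_i\in B_i$. The right-hand side is $V$ times the probability that such a finder exists. So (1) is necessary. We prove sufficiency in three steps.

**Step 1.** Let $\mathcal W$ be the set of rules $w(\pi,R)\geq0$ that pay only finders and at most $V$ in total. It is a closed, bounded, convex subset of the $L^2$ space for the law of $(\pi,R)$, so it is weakly compact. Define
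$$(Tw)_i(p)=\mathbb E[w_i\mid\pi_i=p,\ A_i=1].$$
The map $T$ is linear and continuous into $\mathcal H=\bigoplus_iL^2(m_i)$. Hence the set $\mathcal K=\{y\in\mathcal H:y\le Tw\text{ for some }w\in\mathcal W\}$ is convex and closed.

**Step 2.** We claim that $\mathcal K$ contains the vector $y$ given by $y_i(p)=p$. Otherwise, some $\lambda\in\mathcal H$ satisfies $\langle\lambda,y\rangle>\sup_{y'\in\mathcal K}\langle\lambda,y'\rangle$. The supremum is finite, which forces $\lambda\ge0$.

Let $w$ give $V$ to a finder with the largest $\lambda_i(\pi_i)$, and put $B_i^z=\{p:\lambda_i(p)>z\}$. With $\max\emptyset=0$, condition (1) gives
$$\langle\lambda,Tw\rangle=V\,\mathbb E\max_{i\in R}\lambda_i(\pi_i)=\int_0^\infty V\,G\big((m_i(B_i^z))_i\big)\,dz\ge\int_0^\infty\sum_i\int_{B_i^z}p\,dm_i\,dz=\langle\lambda,y\rangle.$$
This is a contradiction.

**Step 3.** Take $w\in\mathcal W$ with $Tw\ge y$. When $\pi_i=p$, multiply $w_i$ by $p/(Tw)_i(p)$, reading $0/0$ as $0$. On the $m_i$-null set of prices where $(Tw)_i(p)<p$, pay agent $i$ nothing. The resulting rule finances the plan. ∎

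**Proof of Lemma 2.** The case $x=0$ is trivial. For $u\in(0,x)$, let $Q(u)=\min\{p:\nu([0,p])\ge u\}$. Then $\nu$ is the image of Lebesgue measure on $(0,x)$ under $Q$, and
$$X(Q(u))\ge\nu([0,Q(u)])\ge u.$$
Let $J=(xe^{-1/t},x)$, and let $\mu$ be the image under $Q$ of the measure $t\,du/X(Q(u))$ on $J$. Its mass is at most $t\int_Jdu/u=1$.

The measure $X\,d\mu$ is $t$ times the image of Lebesgue measure on $J$. This image is dominated by $\nu$, so it equals $h\,d\nu$ for some $h$ with values in $[0,1]$. Its mass is $|J|=(1-e^{-1/t})x$. ∎

The following lemma yields the guarantees in both Theorem 1 and Theorem 2.

**Lemma B.1.** *Fix an equilibrium of a scheme with prize $V$ and activity probabilities $x$. Put $\hat G=G$ if the scheme is an audited contest, and $\hat G=G^+$ otherwise. Suppose that $t\in(0,1]$ and $V'$ satisfy*
$$tV\hat G(y)\le V'G(ty)\quad\text{for all }y\in[0,1]^n.\tag{5}$$
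*Then a contest with prize $V'$ has an equilibrium in which each agent $i$ is active with probability at least $t(1-e^{-1/t})x_i$.*

**Proof.** By Lemma 1(i), we may apply Lemma 2 to $X_i$ and $\nu_i$. This gives $\mu_i$ and $h_i$. Complete $\mu_i$ to a probability measure by adding mass at $0$.

Consider the plan in which prices are drawn independently from these measures and agent $i$ exerts $\bar a_i(\pi_i,\theta_i)$. Its measure $m_i$ equals $t\,h_i\,d\nu_i$ plus a nonnegative atom at $0$, so it has the required mass.

For Borel sets $B_i$, put $y_i=\int_{B_i}h_i\,d\nu_i$. Lemma 1(ii), condition (5) and the monotonicity of $G$ give
$$\sum_i\int_{B_i}p\,dm_i=t\sum_i\int_{B_i}p\,h_i\,d\nu_i\le tV\hat G(y)\le V'G(ty)\le V'G\big((m_i(B_i))_i\big).$$
By Proposition 1, the prize $V'$ finances the plan.

Use the prices as signals, together with the financing rule. An agent with signal $p$ expects $p$ if he is active and $0$ otherwise, whatever his type. So $\bar a_i(p,\theta_i)$ is a best response. On the exceptional set from Step 3, he is paid nothing and we prescribe zero effort. This is optimal for him, and it leaves the plan unchanged because that set is $m_i$-null. ∎

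**Proof of Theorem 1.** For part (i), apply Lemma B.1 with $t=1$ and $V'=V$. By Fact 1(i), the resulting probability of success is at least $G((1-1/e)x)\ge(1-1/e)G(x)$. Part (ii) takes three steps.

**Step 1.** We construct the instance. Let
$$s=1-\frac1e,\qquad\beta=\frac{s(2-3s)}{2(2s-1)}\approx0.124,\qquad\alpha=\frac{s+\beta}{e}\approx0.278.$$
Substituting $1/e=1-s$ shows that $\alpha=\beta s+s^2/2$.

Define $d(u)=\alpha/(1-u)-\beta$ on $[0,s]$, and continue $d$ along its tangent line on $[s,1]$. Then $d$ is continuously differentiable with positive derivative, and $0<d<2$. Also, $d(s)=s$ and $d'(s)=\alpha e^2>1$. A convex function lies above its tangents, so
$$\tau\,d(1-\tau)\le\alpha-\beta\tau\quad\text{for }\tau\in[0,1].\tag{6}$$
We also have
$$\int_0^ad(u)\,du\ge\frac{a^2}{2}\quad\text{for }a\in[0,1].\tag{7}$$
Indeed, (7) holds with equality at $a=0$ and at $a=s$, where the integral equals $\alpha-\beta s$. On $[0,s]$, the function $d(u)-u$ is convex, positive at $0$, and zero at $s$ with positive slope. It is therefore first positive and then negative, which proves (7) on $[0,s]$. For $u\geq s$ we have $d(u)\ge u$, which proves the rest.

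Fix $\lambda\in(0,1/2)$. Let $V=1$, $q=\lambda/n$, and $F^{-1}(\tau)=q\big(1-\lambda\,d(1-\tau)\big)$.

**Step 2.** We show that an audited contest can make everyone search. Consider the plan in which $\pi_i=\theta_i$ and all agents are active. If $B_i$ has probability $a_i$, then (7) and the monotonicity of $d$ give
$$\int_{B_i}c\,dF(c)\le q\Big(a_i-\frac{\lambda a_i^2}{2}\Big).$$
Put $Z=q\sum_ia_i$. By the Cauchy–Schwarz inequality, $q\lambda\sum_ia_i^2=nq^2\sum_ia_i^2\ge Z^2$. The left-hand side of (1) is thus at most
$$Z-\frac{Z^2}{2}\le1-e^{-Z}\le1-\prod_i(1-qa_i).$$
By Proposition 1, the plan is financed. Hence $P^{\rm aud}(1)\ge1-(1-q)^n\geq1-e^{-\lambda}$.

**Step 3.** We bound all mechanisms with prize $\gamma=\gamma(q)$. By (6), Fact 2 applies with $r(\tau)=q\big(\tau-\lambda(\alpha-\beta\tau)\big)$. It gives
$$\lambda\bar x-\lambda^2(\alpha-\beta\bar x)\le\gamma\big(1-e^{-\gamma\lambda\bar x}\big).$$
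Let $n\to\infty$ along any sequence of mechanisms and equilibria, so that $\gamma\to1$. Since $1-e^{-z}\le z-z^2/2+z^3/6$ for $z\geq0$, every limit point $\xi$ of $\bar x$ satisfies
$$\frac{\xi^2}{2}+\beta\xi\le\alpha+\frac\lambda6=\frac{s^2}{2}+\beta s+\frac\lambda6.$$
As $s>1/2$, this implies $\xi\le s+\lambda/3$. The probability of success is at most the expected number of finders, $\lambda\bar x$. Therefore
$$\limsup_{n\to\infty}\frac{P^{\rm mech}(\gamma)}{P^{\rm aud}(1)}\le\frac{\lambda(s+\lambda/3)}{1-e^{-\lambda}}.$$
The right-hand side tends to $s=1-1/e$ as $\lambda\to0$. ∎

**Proof of Theorem 2.** Fix an equilibrium of an omniscient scheme. By Lemma 1, its probability of success is at most $G^+(x)$.

(i) By Fact 1(iii), condition (5) holds with $t=1$ and $V'=\gamma V$. By Facts 1(i) and 1(iii), the contest from Lemma B.1 succeeds with probability at least $G((1-1/e)x)\ge(1-1/e)G^+(x)/\gamma$.

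(ii) By Fact 1(ii), condition (5) holds with $V'=K_tV$. Put $t'=t(1-e^{-1/t})$. The contest succeeds with probability at least $G(t'x)\ge(1-e^{-t'})G^+(x)$. ∎

**Proof of Proposition 2.** Take an equilibrium of any mechanism with prize $V$. Fact 2 and the last two inequalities of (3) give
$$P\le\gamma\big(1-(1-q\bar x)^n\big).$$
Fact 2 with $r(\tau)=\tau F^{-1}(\tau)$ also gives $n\bar xF^{-1}(\bar x)\le VP$. So $\bar x$ satisfies (2) with prize $\gamma V$, and the equilibrium for that prize has $x^*\ge\bar x$. Hence $P_n(\gamma V)\ge1-(1-q\bar x)^n\ge P/\gamma$. ∎

**Proof of Proposition 3.** By conditioning on its random seed, we may assume that the policy is deterministic. The principal runs it on simulated costs $\hat\theta_1,\hat\theta_2,\dots$, generated as follows.

Let $F_i$ be the law of $\theta_i$. Given $\hat\theta_1,\dots,\hat\theta_{i-1}$, let $\nu$ be the restriction of $F_i$ to the costs at which the policy would admit $i$, and let $x$ be its mass. Apply Lemma 2 with $t=1$ and $X(p)=\Pr(\theta_i\le p)$. Draw an offer from $\mu$, and make no offer with the remaining probability. The accepted offers have measure $h\,d\nu\le F_i$, of mass $(1-1/e)x$.

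If an offer is accepted, let $\hat\theta_i$ be that offer. Otherwise, draw $\hat\theta_i$ from the normalization of $F_i-h\,d\nu$. Conditional on the past, $\hat\theta_i$ has law $F_i$. So the set $\hat S$ admitted in the simulation has the same law as in a true run.

The set $S$ of accepting agents is contained in $\hat S$, and their prices are their simulated costs. Their list therefore lies in $\mathcal F$.

Let $\Delta_i$ be the marginal value of $i$ to $\hat S\cap\{1,\dots,i-1\}$. It is determined before $i$ arrives. By submodularity, $v(S)\ge\sum_{i\in S}\Delta_i$. Conditional on the past, $\Pr(i\in S)=(1-1/e)\Pr(i\in\hat S)$. Hence
$$\mathbb E[v(S)]\ge\Big(1-\frac1e\Big)\mathbb E\sum_{i\in\hat S}\Delta_i=\Big(1-\frac1e\Big)\mathbb E[v(\hat S)].\qquad∎$$

**Proof of Theorem 3.** (i) Let $\sigma_i(\theta_i)$ and $P$ be the search probabilities and the probability of success under equal splitting. Let $\sigma_i^*(\theta_i)$ and $P^*$ be those in an equilibrium of an audited contest with prize $V$. For each state, put
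$$f_i(\omega)=\mathbb E_{\theta_i}[\sigma_iq_i],\qquad g_i(\omega)=\mathbb E_{\theta_i}[(\sigma_i^*-\sigma_i)^+q_i].$$
In the audited contest, agent $i$ finds the object with probability at most $f_i+g_i\le1$. Telescoping the product gives
$$P^*-P\le\mathbb E_\omega\Big[\prod_i(1-f_i)-\prod_i(1-f_i-g_i)\Big]\le\sum_i\mathbb E_\omega\Big[g_i\prod_{j\ne i}(1-f_j)\Big].$$
A type with $\sigma_i<1$ weakly prefers not to search. Since a sole finder receives $KV$, his cost is at least $KV\,\mathbb E_\omega\big[q_i\prod_{j\ne i}(1-f_j)\big]$. Hence
$$KV(P^*-P)\le\sum_i\mathbb E[\sigma_i^*c_i].$$
In the audited contest, a searcher's cost is at most his expected payment on the event that he is a finder. So the right-hand side is at most $VP^*$, and $P\ge(1-1/K)P^*$.

(ii) The argument has two steps.

**Step 1.** We construct the instance. Let $V=1$, $k>K-1$ and $0<\eta<k+1-K$. Take $\delta>0$ small. State $0$ has probability $k\delta$, and each state $j\in N$ has probability $(1-k\delta)/n$.

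Agent $i$ is an expert with probability $\delta$ and an amateur otherwise. An amateur has cost $0$ and can find the object exactly in state $0$. An expert has cost $c=(K+\eta)/n$ and can find it exactly in states $0$ and $i$.

Consider the audited contest that splits the prize equally among the expert finders. If everyone searches, an expert expects
$$\frac{1-k\delta+k\big(1-(1-\delta)^n\big)}{n}.$$
This exceeds $c$ if $\delta$ is small and $n$ is large given $\delta$. So $P^{\rm aud}(1)\ge k\delta+(1-k\delta)\delta$.

**Step 2.** Fix an equilibrium of a mechanism with prize $K$, and fix an agent $i$. Given his messages and signal, let $u$ and $u'$ be the gains in expected payment from being a finder in state $0$ and in state $i$. Each is weighted by the probability of its state, so $u'\le K/n$.

Write $\mathbb E_E$ and $\mathbb E_A$ for expectations under the expert's and the amateur's strategy, and $a$ for the search decision. Let $z_E$ and $z_A$ be the expected payments from sending the respective messages and not searching. An expert can send the amateur's messages and not search, and an amateur can copy the expert entirely. Therefore
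$$z_E+\mathbb E_E[a(u+u'-c)]\ge z_A\qquad\text{and}\qquad z_A+\mathbb E_A[au]\ge z_E+\mathbb E_E[au].$$
Adding these inequalities gives
$$\mathbb E_A[au]\ge\mathbb E_E[a(c-u')]\ge\frac{\eta\,y_i}{n},$$
where $y_i=\mathbb E_E[a]$.

The quantity $(1-\delta)\mathbb E_A[au]$ is at most $\mathbb E[w_i\mathbf 1\{\omega=0\}]$, and these expectations sum over $i$ to at most $Kk\delta$. Thus
$$\frac1n\sum_iy_i\le\frac{Kk\delta}{(1-\delta)\eta}.$$
The probability of success is at most $k\delta+\frac\delta n\sum_iy_i=k\delta+O(\delta^2)$, uniformly in $n$ and in the mechanism. As $\delta\to0$, the ratio $P^{\rm mech}(K)/P^{\rm aud}(1)$ is therefore at most $k/(k+1)+o(1)$. Choosing $k$ close to $K-1$ completes the proof. ∎
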